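\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{On the Maximal Number of Gravitons in a Given Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a vacuum space-time built from incoming waves is a sum over gravitons. It has been suggested that such a sum must terminate when it represents the mass of a black hole. The optimal form of this truncation is derived here. Every pure state of gravitational radiation confined to an interval of length $2R$ on past null infinity satisfies $\langle\exp(2\theta\hat N-2R\hat H\sinh\theta)\rangle\le1$ for all $\theta>0$, where $\hat N$ is the graviton number and $\hat H$ the energy. No weak-field approximation is made, and the inequality is optimal for each $\theta$. At mean energy $M$, the possible mean graviton numbers are exactly $0<N<RM$, about twice the range open to coherent states. For the linearized field in a ball of radius $R$ the optimal linear bound is $N<RM/3$. Mixed states require an additional entropy term, and the classical constants are recovered at large energy when few multipoles are excited.
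\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravitation should say how the mass of a black hole is related to the quanta of the gravitational field. Ulhoa~\cite{Ulhoa} approached this question by second quantizing the energy of linearized teleparallel gravity. He equated the result with the Schwarzschild mass, obtained $M\propto\sum_{\mathbf k}\omega N_{\mathbf k}$, and argued that the sum should be truncated because $M$ is finite. The point of truncation was not determined. Finiteness of $M$ cannot determine it, since soft gravitons carry arbitrarily little energy.

Later work has centered on the estimate $N\sim M^2$ of Dvali and Gomez~\cite{DG}. It has been reproduced by describing the static field as a coherent state~\cite{Mueck,Casadio,Bose,TCC}, with a coefficient that depends on cutoffs or on a model of the source. The quanta of the static field are not the propagating, transverse-traceless gravitons~\cite{CH}, which are the ones counted here.

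What limits the number of propagating quanta is localization. Knight and Licht~\cite{Knight,Licht} called a state strictly localized if it cannot be distinguished from the vacuum outside a given region. Knight's theorem, recently extended to mixed states~\cite{RGS}, says that such a state contains arbitrarily large particle numbers unless it is the vacuum. A literal truncation is therefore impossible, and one must look for a statistical one. The closest results known to us are the bounds of Gulla, Ryen and Skaar on the fidelity between a localized state and a \emph{given} photon-number state~\cite{GRS,GS}.

Localization is also tied to energy by modular theory, which underlies the Bekenstein-type inequalities of Refs.~\cite{BC,HLM,BW}. Those inequalities concern entropy, negative energy and modular energy. Our main tool comes from the same circle of ideas: it refines an operator inequality of Buchholz, D'Antoni and Longo~\cite{BDL}.

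In this paper we bound the joint distribution of graviton number and energy in every strictly localized state [Eqs.~(\ref{exp}) and (\ref{tail})], and hence the mean number [Eqs.~(\ref{mixed}) and (\ref{mean})]. For pure states we prove that the exponential and the mean inequalities are optimal. We also determine when they improve to the classical bound [Eqs.~(\ref{macroA}) and (\ref{macroB})]. We know of no earlier optimal bound on the particle number of general localized states, for gravitons or for photons.

Greek letters $\mu,\nu,\lambda$ denote space-time indices and Latin letters $a,b,c$ denote SO(3,1) indices. The label $\alpha$ is reserved for multipoles. Fourier transforms are $\tilde h(\omega)=\int h(v)e^{i\omega v}dv$, inner products are antilinear in the first entry, and $G=c=\hbar=1$.

\section{Teleparallel Gravity}

This section collects known facts that fix the meaning of the mass. The torsion of a tetrad ${e^a}_\mu$, with determinant $e$, is ${T^a}_{\mu\nu}=\partial_\mu{e^a}_\nu-\partial_\nu{e^a}_\mu$. With $T^a={{T^b}_b}^a$, define
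\begin{equation*}
\Sigma^{abc}=\tfrac14(T^{abc}+T^{bac}-T^{cab})+\tfrac12(\eta^{ac}T^b-\eta^{ab}T^c).
\end{equation*}
The vacuum Einstein equations take the form $\partial_\nu(e\Sigma^{a\lambda\nu})=4\pi e\,{e^a}_\mu t^{\lambda\mu}$, where $t^{\lambda\mu}$ is the gravitational energy-momentum tensor. The total energy-momentum is thus a surface integral,
\begin{equation}
P^a=\frac1{4\pi}\oint dS_i\,e\,\Sigma^{a0i}.
\end{equation}
For asymptotically Cartesian tetrads with the usual fall-off, $P^{(0)}$ is the ADM energy~\cite{Maluf}. We evaluate it in two settings.

\emph{Setting A: the full theory at past null infinity.} Write the angular metric as $r^2q_{AB}+rC_{AB}+\dots$, where $q_{AB}$ is the round metric, and let $v$ be advanced time. The Bondi mass grows at the rate $(32\pi)^{-1}\oint\partial_vC_{AB}\partial_vC^{AB}$~\cite{Bondi}; see Ref.~\cite{MF} for a teleparallel treatment. We consider space-times whose Bondi mass vanishes as $v\to-\infty$ and tends to the ADM energy as $v\to+\infty$, the latter being true under standard asymptotic conditions~\cite{AM}. Expand the news as
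\begin{equation*}
\partial_vC_{AB}=\sqrt{32\pi}\sum_\alpha g_\alpha(v)Y^\alpha_{AB}.
\end{equation*}
The $Y^\alpha_{AB}$ are real orthonormal trace-free tensor harmonics, and $\alpha=(\ell,m,\pm)$, $\ell\ge2$, will be called a channel. Then
\begin{equation}
P^{(0)}=\sum_\alpha\int g_\alpha(v)^2\,dv .\label{flux}
\end{equation}
This relation is exact. It covers strong pulses, including those that form trapped surfaces~\cite{Chr}.

\emph{Setting B: the linearized theory.} To second order about flat space, $P^{(0)}$ is the free Hamiltonian of the two transverse-traceless polarizations~\cite{ADM}. Benedetti and Casini~\cite{BenC} showed that this system is equivalent to two massless scalar fields with $\ell=0,1$ removed. Under the equivalence, the curvature observables in a ball about the origin become the scalar observables in that ball. The channels are the same as in setting A.

\section{Quantized Energy and Localized States}

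In setting A the radiative modes can be quantized without linearization, as shown by Ashtekar~\cite{Ashtekar}. We work in their Fock space, with vacuum $\Omega$ and fields
\begin{equation}
\hat g_\alpha(v)=\int_0^\infty\! d\omega\sqrt{\frac{\omega}{4\pi}}\,
\big(a_\alpha(\omega)e^{-i\omega v}+{\rm h.c.}\big),\label{field}
\end{equation}
where $[a_\alpha(\omega),a^\dagger_{\alpha'}(\omega')]=\delta_{\alpha\alpha'}\delta(\omega-\omega')$. Normal ordering of Eq.~(\ref{flux}) gives the graviton sum with its canonical coefficient,
\begin{equation}
\hat H=\sum_\alpha\int_0^\infty\! d\omega\,\omega\,a_\alpha^\dagger a_\alpha,\qquad
\hat N=\sum_\alpha\int_0^\infty\! d\omega\,a_\alpha^\dagger a_\alpha .\label{HN}
\end{equation}
We write $M=\langle\hat H\rangle$ and $N=\langle\hat N\rangle$. Statements about these means assume $M<\infty$. For real $h$, the smeared field in one channel is
\begin{equation*}
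\hat g(h)=a(u_h)+a^\dagger(u_h),\qquad u_h=\sqrt{\omega/4\pi}\;\tilde h .
\end{equation*}

Equations~(\ref{HN}) hold in setting B as well, where Eq.~(\ref{field}) serves as a definition. The radial mode functions there are $r^{-1/2}J_{\ell+1/2}(\omega r)$. After a constant phase is absorbed into $a_\alpha$, Poisson's integral for the Bessel function shows that the radial field is proportional to
\begin{equation*}
r^\ell\int_{-1}^1(1-y^2)^\ell\,\hat g_\alpha^{(\ell)}(t+ry)\,dy .
\end{equation*}
The fields in the double cone $|t|+r<R$ are therefore smearings of the derivative $\hat g^{(\ell)}_\alpha$ over $I=(-R,R)$. Conversely, the limit $r\to0$ recovers $\hat g_\alpha^{(\ell)}$ on $I$.

The two settings can now be treated together. Give each channel a weight $j_\alpha$, and call the smallest weight $j_0$:
\begin{equation}
\begin{aligned}
&\text{A:}\quad j_\alpha=1, && j_0=1,\\
&\text{B:}\quad j_\alpha=\ell+1, && j_0=3 .
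\end{aligned}
\end{equation}
Let $\mathcal A$ be the von Neumann algebra generated by the operators $\exp i\hat g_\alpha(f^{(j_\alpha-1)})$ with real $f\in C_c^\infty(I)$. A density matrix $\rho$ is called \emph{localized} if
\begin{equation}
{\rm Tr}\,\rho X=\langle\Omega,X\Omega\rangle\quad\text{for all }X\in\mathcal A',\label{loc}
\end{equation}
where $\mathcal A'$ is the commutant. By duality~\cite{BSM,Hislop}, $\mathcal A'$ is generated by the news outside $I$ in setting A, and by the curvature outside the ball in setting B. Thus Eq.~(\ref{loc}) is Knight's definition. The state $U\Omega$ is localized for every unitary $U\in\mathcal A$.

We set $R=1$ in all derivations and restore it by scaling. Let $\mathcal W_j$ be the space of real $w\in C_c^\infty(\mathbb R)$ that agree on $I$ with a polynomial of degree less than $j$. Since $[\hat g(v),\hat g(v')]=\frac i2\delta'(v-v')$, we have $e^{i\hat g(w)}\in\mathcal A'$ in a channel of weight $j$. Every localized state therefore obeys
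\begin{equation}
\langle\hat g(w)\rangle=0,\quad\langle\hat g(w)^2\rangle=\|u_w\|^2,\qquad w\in\mathcal W_j .\label{ext}
\end{equation}

We use three standard facts of modular theory. They hold for $\mathcal A$ and for the algebra of each channel separately.

(i) The vacuum is cyclic and separating. The closure $\mathcal S$ of $A\Omega\mapsto A^\dagger\Omega$ is an antilinear involution, and the modular operator $\Delta$ satisfies $\|\Delta^{1/2}\eta\|=\|\mathcal S\eta\|$. The fixed vectors of $\mathcal S$ are exactly the limits of vectors $A\Omega$ with $A=A^\dagger\in\mathcal A$~\cite{BR}.

(ii) The operators $\mathcal S$ and $\Delta$ are second quantizations of one-particle operators~\cite{EO}. They preserve $\hat N$, and $\Delta$ acts as $\delta^{\otimes n}$ on $n$ gravitons.

(iii) The group $\delta^{it}$ implements the M\"obius flow that fixes the ends of $I$~\cite{BGL}. To state this explicitly in a channel of weight $j$, define for ${\rm Re}\,z>0$
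\begin{equation*}
e_z(\omega)=\frac{\omega^{j-1/2}e^{-z\omega}}{\sqrt{\Gamma(2j)}},\qquad
\langle e_z,e_{z'}\rangle=(\bar z+z')^{-2j}.
\end{equation*}
These vectors span a dense subspace of $L^2(\mathbb R_+)$, and
\begin{equation}
\begin{aligned}
\delta^{it}e_z&=(\cosh\pi t-iz\sinh\pi t)^{-2j}\,e_{z(t)},\\
z(t)&=\frac{z\cosh\pi t+i\sinh\pi t}{\cosh\pi t-iz\sinh\pi t}.
\end{aligned}\label{flow}
\end{equation}

\section{Truncation of the Graviton Sum}

We begin with a basis adapted to the flow (\ref{flow}). For $b>0$ and $|\zeta|<1$, put $z_b(\zeta)=b(1+\zeta)/(1-\zeta)$ and
\begin{equation*}
G_b(\zeta)=z_b'(\zeta)^j\,e_{z_b(\zeta)}
=\sum_{n\ge0}\binom{2j+n-1}{n}^{1/2}\zeta^n\chi^b_n .
\end{equation*}
Substitution gives $\langle G_b(\zeta),G_b(\zeta')\rangle=(1-\bar\zeta\zeta')^{-2j}$. Hence the vectors $\chi_n^b$ defined by this series form an orthonormal basis. Each is $\omega^{j-1/2}e^{-b\omega}$ times a polynomial, and bases with different $b$ are related by dilations. Define
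\begin{equation}
\hat L_b=\sum_{\alpha,n}(j_\alpha+n)\,a_\alpha^\dagger(\chi_n^b)\,a_\alpha(\chi_n^b).
\end{equation}
This is the conformal Hamiltonian at scale $b$. It commutes with $\hat N$, and $\hat L_b\ge j_0\hat N$.

Fix $\theta>0$, and define $s$, $b$ and $\gamma\in(0,1/4)$ by
\begin{equation}
s=\sinh\theta=\tan2\pi\gamma,\qquad b=\cosh\theta .\label{par}
\end{equation}
Then $e^{\pm\theta}=\tan(\pi/4\pm\pi\gamma)$.

Let ${\rm Re}\,z=x>\tan\pi\gamma$ and $0\le y\le\gamma$. The real part of $z(iy)$, multiplied by $|\cos\pi y+z\sin\pi y|^2$, equals
\begin{multline*}
x\cos2\pi y+(|z|^2-1)\sin\pi y\cos\pi y\\
\ge(x\cos\pi y-\sin\pi y)(\cos\pi y+x\sin\pi y)>0 .
\end{multline*}
Real shifts of $t$ act unitarily, so Eq.~(\ref{flow}) has a bounded analytic continuation to $0\le{\rm Im}\,t\le\gamma$. It follows that $e_z$ lies in the domain of $\delta^{-\gamma}$, and that $\delta^{-\gamma}e_z$ is given by Eq.~(\ref{flow}) at $t=i\gamma$. Now $e^{-s\omega}e_z=e_{z+s}$ and $s>\tan\pi\gamma$. For all ${\rm Re}\,z>0$ we thus have
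\begin{equation*}
\begin{aligned}
\delta^{-\gamma}e^{-s\omega}e_z&=F'(z)^j\,e_{F(z)},\\
F(z)&=\frac{(z+s)\cos\pi\gamma-\sin\pi\gamma}{\cos\pi\gamma+(z+s)\sin\pi\gamma}.
\end{aligned}
\end{equation*}

Since $s\pm b=\pm e^{\pm\theta}$, the addition formula for the tangent gives $F(\pm b)=\pm1$. Also $F'(b)=1-\sin2\pi\gamma=e^{-\theta}/b$. The M\"obius maps $F(z_b(\zeta))$ and $z_1(e^{-\theta}\zeta)$ thus agree at $0$ and $\infty$ and have the same derivative at $0$, so they coincide. By the chain rule,
\begin{equation*}
\delta^{-\gamma}e^{-s\omega}G_b(\zeta)=e^{-j\theta}G_1(e^{-\theta}\zeta).
\end{equation*}
Because $\delta^{-\gamma}$ is closed, Taylor coefficients can be extracted by Cauchy's formula:
\begin{equation}
\delta^{-\gamma}e^{-s\omega}\chi_n^b=e^{-(j+n)\theta}\chi_n^1 .\label{svd}
\end{equation}

Let $\Phi^b$ be any vector of the occupation-number basis built on the $\chi^b_n$, with $\hat L_b\Phi^b=L\Phi^b$. For $\Psi$ in the domain of $\Delta^\gamma$, fact (ii) and Eq.~(\ref{svd}) give
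\begin{equation}
\langle\Phi^b,e^{-s\hat H}\Psi\rangle=e^{-\theta L}\langle\Phi^1,\Delta^\gamma\Psi\rangle .\label{comp}
\end{equation}
Summing squared moduli over the basis, we obtain
\begin{equation}
\|e^{\theta\hat L_b}e^{-s\hat H}\Psi\|=\|\Delta^\gamma\Psi\| .\label{key}
\end{equation}
Buchholz, D'Antoni and Longo~\cite{BDL} proved several identities of this type, and the inequality $\|e^{-|I|\tan(2\pi\gamma)\hat H}\Delta^{-\gamma}\|\le1$. Equation~(\ref{key}) has $|I|/2$ in place of $|I|$ and keeps the factor $e^{\theta\hat L_b}$, which is what counts the gravitons.

Localization enters through Licht's argument~\cite{Licht}. Let $\rho$ be localized, and let $\Psi$ be a unit eigenvector with eigenvalue $p>0$. For $X\in\mathcal A'$,
\begin{equation*}
p\|X\Psi\|^2\le{\rm Tr}\,\rho X^\dagger X=\|X\Omega\|^2 .
\end{equation*}
Hence $X\Omega\mapsto\sqrt p\,X\Psi$ extends to a contraction $V$ that commutes with $\mathcal A'$. Thus $V\in\mathcal A$ and $V\Omega=\sqrt p\,\Psi$. By fact (i), $\|\Delta^{1/2}\Psi\|^2=\|V^\dagger\Omega\|^2/p\le1/p$. As $2\gamma<1$, Jensen's inequality yields
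\begin{equation}
\|\Delta^\gamma\Psi\|^2\le p^{-2\gamma}.\label{licht}
\end{equation}

Combine Eqs.~(\ref{key}) and (\ref{licht}), use $\hat L_b\ge j_0\hat N$, and sum over the eigenvectors with weights $p$. The result is that \emph{every localized state satisfies, for all $\theta>0$,}
\begin{equation}
{\rm Tr}\,\rho\,e^{\,2j_0\theta\hat N-2R\hat H\sinh\theta}\le{\rm Tr}\,\rho^{\,1-\frac1\pi\arctan\sinh\theta}.\label{exp}
\end{equation}
\emph{For a pure state the right-hand side is $1$.}

The operators $\hat N$ and $\hat H$ commute and have a joint distribution. For a pure localized state, let $E>0$, $n_*=RE/j_0$ and $n>n_*$. Markov's inequality with $\cosh\theta=n/n_*$ gives
\begin{multline}
{\rm Prob}(\hat N\ge n,\ \hat H\le E)\\
\le\exp\Big[-2j_0\Big(n\,{\rm arccosh}\frac n{n_*}-\sqrt{n^2-n_*^2}\Big)\Big].\label{tail}
\end{multline}
For $n-n_*\ll n_*$ the exponent is $-\frac{4\sqrt2}{3}j_0(n-n_*)^{3/2}n_*^{-1/2}$ to leading order. The graviton sum is therefore cut off at $n_*$, up to an excess of order $n_*^{1/3}$.

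We turn to the mean values. Let $M_\Psi$ be the mean energy of the eigenvector $\Psi$, and let $\Psi_s$ be the normalization of $e^{-s\hat H}\Psi$. Jensen's inequality gives $\|e^{-s\hat H}\Psi\|^2\ge e^{-2sM_\Psi}$. Applied once more, to Eqs.~(\ref{key}) and (\ref{licht}), it gives
\begin{equation*}
\theta\,\langle\Psi_s,\hat L_b\Psi_s\rangle\le sM_\Psi-\gamma\ln p .
\end{equation*}
As $\theta\to0$, we have $\Psi_s\to\Psi$, $s/\theta\to1$ and $\gamma/\theta\to1/2\pi$, while the dilation relating $\hat L_b$ to $\hat L_1$ tends strongly to the identity. The quadratic form of $\hat L_1$ is lower semicontinuous. Taking the limit and summing over eigenvectors, we find
\begin{equation}
j_0N\le\langle\hat L_R\rangle\le RM+\frac{S_\rho}{2\pi},\label{mixed}
\end{equation}
where $S_\rho=-{\rm Tr}\,\rho\ln\rho$.

Suppose that a pure localized state has $j_0N=M$. Then only the modes $\chi_0^1$ of weight $j_0$ are occupied. Let $a_0$ annihilate one of them. Equation~(\ref{ext}) becomes
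\begin{equation*}
|c|^2\langle a_0^\dagger a_0\rangle+{\rm Re}\big(c^2\langle a_0^2\rangle\big)=0,
\end{equation*}
where $c=\langle u_w,\chi_0^1\rangle\propto\int w(v)(1+iv)^{-j_0-1}dv$. The phase of this kernel varies outside $I$, so $c$ takes every complex value. Adding the cases $c=1$ and $c=i$ gives $\langle a_0^\dagger a_0\rangle=0$. Hence \emph{every pure localized state other than the vacuum obeys}
\begin{equation}
N<RM\quad\text{(A)},\qquad N<\tfrac13RM\quad\text{(B)}.\label{mean}
\end{equation}

\section{Coherent States and the Classical Limit}

A coherent state in one channel, with amplitude $\varphi(\omega)$, has a mean field $g$ with $\tilde g=\sqrt{\pi\omega}\,\varphi$ for $\omega>0$. Its energy and number are
\begin{equation*}
M=\int g^2dv,\qquad N=\mathcal N[g]\equiv\frac1\pi\int_0^\infty|\tilde g|^2\,\frac{d\omega}\omega ,
\end{equation*}
the latter being the analog of Zeldovich's photon number~\cite{Zel}.

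Let $\mathcal G_j$ be the orthogonal complement of $\mathcal W_j$ in real $L^2(\mathbb R)$. It consists of the functions supported in $[-1,1]$ that are orthogonal to the polynomials of degree less than $j$. By Eq.~(\ref{ext}), a localized coherent state has $g\in\mathcal G_j$. Define
\begin{equation}
\frac1{\lambda_j}=\sup_{0\ne g\in\mathcal G_j}\frac{\mathcal N[g]}{\int g^2dv}.\label{lam}
\end{equation}
The spaces $\mathcal G_j$ are nested, so $\lambda_j$ is nondecreasing in $j$.

The normalized Legendre polynomials of degree $n\ge j$ form a basis of $\mathcal G_j$. Their transforms are $i^n\sqrt{(2n+1)\pi/\omega}\,J_{n+1/2}(\omega)$. By the Weber-Schafheitlin integral~\cite{Watson}, the matrix of $\mathcal N$ vanishes for odd $m-n$, and otherwise is
\begin{equation*}
\mathcal N_{mn}=\frac{4\sqrt{(2m+1)(2n+1)}}{\pi(m+n)(m+n+2)\,[1-(m-n)^2]} .
\end{equation*}
Thus $|\mathcal N_{mn}|\le q_{m+n}/|1-(m-n)^2|$, with $q_k=\frac2\pi\big(\frac1k+\frac1{k+2}\big)$. Since $\sum_{k\ge1}(4k^2-1)^{-1}=\frac12$, every absolute row sum, and hence $1/\lambda_j$, is at most
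\begin{equation*}
\max\{q_{2j}+\tfrac12q_{2j+2},\ q_{2j+2}+q_{2j+4}\}.
\end{equation*}
The larger eigenvalue of the block $m,n\in\{j,j+2\}$ bounds $1/\lambda_j$ from below. These estimates give
\begin{equation}
1.63<\lambda_1<2.01,\qquad3.84<\lambda_3<4.79 .\label{num}
\end{equation}
For $j=1$, Eq.~(\ref{lam}) is the classical problem of sloshing in a strip-like aperture, whose fundamental eigenvalue is known to be $\lambda_1\approx2.006$~\cite{HTW}.

Conversely, each $g\in\mathcal G_j$ defines a localized coherent state. Indeed, the generators of $\mathcal A$ create from $\Omega$ the mean fields $f^{(j)}$ with $f\in C_c^\infty(I)$. These are dense in $\mathcal G_j$, and the states converge with them because $\mathcal N$ is bounded there. The optimal bound for coherent states is therefore
\begin{equation}
N\le RM/\lambda_{j_0}.\label{coh}
\end{equation}
By shortening a pulse and changing its amplitude, one realizes every pair $(M,N)$ with $0<N<RM/\lambda_{j_0}$.

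We now extend Eq.~(\ref{coh}), with an error term, to all pure localized states. Fix $\epsilon>0$, an integer $m\ge1$ and a channel $\alpha$ of weight $j$. Define real functions $h_1,\dots,h_{2m}$ by letting $2u_{h_i}$ run over $\chi_n^1$ and $i\chi_n^1$, $n<m$. They lie in the Sobolev space $H^{1/2}(\mathbb R)$. The number of gravitons in these $m$ modes obeys
\begin{equation*}
\hat N_{\alpha,m}\le\sum_i\hat g(h_i)^2 .
\end{equation*}
For $g\in\mathcal G_j$ with amplitude $\varphi$,
\begin{equation*}
\sum_i\Big(\int h_ig\Big)^2=\sum_{n<m}|\langle\chi_n^1,\varphi\rangle|^2\le\frac1{\lambda_j}\int g^2 .
\end{equation*}
The space $\mathcal W_j$ is dense in $\mathcal G_j^\perp$. We can thus choose $w_i\in\mathcal W_j$ so that $r_i=h_i-w_i$ is as close as we wish, in $L^2$, to the projection of $h_i$ on $\mathcal G_j$. In particular we can arrange that
\begin{equation}
\sum_i\Big(\int r_ig\Big)^2\le\mu\int g^2,\qquad\mu=\frac1{\lambda_j}+\epsilon,\label{frame}
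\end{equation}
for \emph{all} real $g\in L^2(\mathbb R)$.

Let $h^\sharp$ be the Hilbert transform of $h$, with the sign chosen so that $u_{h^\sharp}=iu_h$. The real span of the $r_i$ and $r_i^\sharp$ has a finite $L^2$-orthonormal basis of the form $\{y_k,y_k^\sharp\}$. On this span, Eq.~(\ref{frame}) says that $\mu$ times the identity minus $\sum_ir_i\otimes r_i$ is a sum of squares. Therefore
\begin{equation*}
\begin{aligned}
\sum_i\hat g(r_i)^2&\le\mu\sum_k\big[\hat g(y_k)^2+\hat g(y_k^\sharp)^2\big]\\
&=\mu\sum_k\big[4a^\dagger(u_{y_k})a(u_{y_k})+2\|u_{y_k}\|^2\big]\\
&\le\mu\hat H_\alpha+{\rm const},
\end{aligned}
\end{equation*}
where $\hat H_\alpha$ is the energy of the channel. The last step is Bessel's inequality for the orthonormal vectors $2\omega^{-1/2}u_{y_k}$. Next,
\begin{equation*}
\hat g(h_i)^2\le(1+\epsilon)\hat g(r_i)^2+(1+\epsilon^{-1})\hat g(w_i)^2 ,
\end{equation*}
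and by Eq.~(\ref{ext}) the last term has its vacuum expectation value. Thus
\begin{equation*}
\langle\hat N_{\alpha,m}\rangle\le(1+\epsilon)\mu\,\langle\hat H_\alpha\rangle+C(j,m,\epsilon)
\end{equation*}
in every localized state.

By Eq.~(\ref{mixed}), the modes with $n\ge m$ or $j_\alpha>m$ together hold on average at most $M/m$ gravitons in a pure localized state. In setting B, only finitely many channels have $j_\alpha\le m$. We sum over the excited channels, take $m$ large and redefine $\epsilon$. It follows that \emph{for each $\epsilon>0$ there is a constant $C_\epsilon$ such that all pure localized states obey}
\begin{align}
N&\le(\lambda_1^{-1}+\epsilon)RM+C_\epsilon\,d&&\text{(A)},\label{macroA}\\
N&\le(\lambda_3^{-1}+\epsilon)RM+C_\epsilon&&\text{(B)},\label{macroB}
\end{align}
\emph{where $d$ is the number of excited channels.} The supremum of $N/RM$ therefore tends to $1/\lambda_{j_0}$ as $RM\to\infty$, in a ball and also at null infinity with $d$ fixed.

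\section{Optimality and the Mass of a Black Hole}

Equation~(\ref{num}) shows that coherent states stay well below the bounds (\ref{mean}). We now construct states that approach them. We work in one channel of weight $j=j_0$, and write $\Pi_n$ for the projector on $n$ gravitons.

For any $\beta>0$, the vector $\chi_0^\beta=(2\beta)^je_\beta$ has mean frequency $j/\beta$. By Eq.~(\ref{flow}),
\begin{equation*}
\langle\chi_0^\beta,\delta^{it}\chi_0^\beta\rangle=\Big(\cosh\pi t+i\frac{1-\beta^2}{2\beta}\sinh\pi t\Big)^{-2j}.
\end{equation*}
Thus $\ln\delta$ has finite variance in this vector. After rescaling to the interval $(-r,r)$, its mean is
\begin{equation}
\langle\ln\delta_r\rangle=-\pi j\,(r/\beta-\beta/r).\label{drift}
\end{equation}
In the product vector $\xi_n=(\chi_0^\beta)^{\otimes n}$, each of $\hat H$ and $\ln\Delta_r$ is distributed as a sum of $n$ independent, identically distributed variables.

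Consider first Eq.~(\ref{exp}), with the parameters (\ref{par}). Take $\beta=r=1$, and let $\eta$ be the spectral projection of $\xi_n$ on $|\ln\Delta|\le n^{2/3}$. By Chebyshev's inequality, $\|\eta\|\to1$. Equation~(\ref{comp}) with $\Phi^1=\xi_n$ gives
\begin{equation*}
\|e^{-s\hat H}\eta\|\ge e^{-nj\theta-\gamma n^{2/3}}\|\eta\|^2 .
\end{equation*}
The $n$-graviton vectors $\psi_+=\eta+\mathcal S\eta$ and $\psi_-=i(\eta-\mathcal S\eta)$ are fixed by $\mathcal S$, and have norms at most $1+\exp(n^{2/3}/2)$. Since $\eta=(\psi_+-i\psi_-)/2$, one of them, say $\psi$, satisfies $\|e^{-s\hat H}\psi\|\ge\|e^{-s\hat H}\eta\|$.

Let $\sigma>2j\theta$, and put $K=\Pi_0+e^{\sigma n-2s\hat H}\Pi_n$. For large $n$ the preceding estimates give $\langle\psi,(K-1)\psi\rangle>0$. Since $K$ is bounded, fact (i) provides $A=A^\dagger\in\mathcal A$ with $\langle A\Omega,(K-1)A\Omega\rangle>0$. Moreover $(K-1)\Omega=0$, so in the localized state $e^{itA}\Omega$
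\begin{equation*}
\langle K\rangle=1+t^2\langle A\Omega,(K-1)A\Omega\rangle+O(t^3).
\end{equation*}
This exceeds $1$ for small $t\neq0$, and $e^{\sigma\hat N-2s\hat H}\ge K$. Hence, \emph{for each $\theta>0$, the pure-state inequality (\ref{exp}) fails if the coefficient $2j_0\theta$ is replaced by any larger number.}

Consider next Eq.~(\ref{mean}). Given $0<\epsilon<1$, choose $1-\epsilon<\beta<r<1$. The mean (\ref{drift}) is then a negative number, $-2\kappa$. Let $\eta_n$ be the projection of $\xi_n$ on $\ln\Delta_r\le-\kappa n$. Then $\|\eta_n-\xi_n\|\to0$ and $\|\mathcal S_r\eta_n\|\le e^{-\kappa n/2}$. The vector $\eta_n+\mathcal S_r\eta_n$ is fixed by $\mathcal S_r$. By fact (i) there are self-adjoint $B_n$ in the algebra of $(-r,r)$ with
\begin{equation*}
\|B_n\Omega-\xi_n\|\to0 .
\end{equation*}

To control the energy, pick a real $f\in C_c^\infty(\mathbb R)$ with $|\tilde f(j/\beta)|=1$, and set
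\begin{equation*}
A_n=\int d\tau\,f(\tau)\,e^{i\tau\hat H/n}B_ne^{-i\tau\hat H/n}.
\end{equation*}
For large $n$ this is a self-adjoint element of $\mathcal A$. Its commutator with $\hat H$ is bounded, and $A_n\Omega=\tilde f(\hat H/n)B_n\Omega$. The functions $\tilde f(x)$ and $x|\tilde f(x)|^2$ are bounded and continuous, and in $\xi_n$ the variable $\hat H/n$ tends in probability to $j/\beta$. Consequently
\begin{equation*}
\|\Pi_nA_n\Omega\|\to1,\qquad\frac1n\langle A_n\Omega,\hat HA_n\Omega\rangle\to\frac j\beta .
\end{equation*}
We fix $n$ so large that $A=A_n$ obeys
\begin{equation*}
jn\|\Pi_nA\Omega\|^2>(1-\epsilon)\langle A\Omega,\hat HA\Omega\rangle>0 .
\end{equation*}

Since $\|\hat HA^k\Omega\|\le k\|A\|^{k-1}\|[\hat H,A]\|$, the power series of $e^{itA}\Omega$ converges in the graph norm of $\hat H$. In this pure localized state, $M(t)$ is continuous and
\begin{equation*}
\begin{aligned}
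M(t)&=t^2\langle A\Omega,\hat HA\Omega\rangle+O(t^3),\\
N(t)&\ge t^2n\|\Pi_nA\Omega\|^2+O(t^3),\\
\langle\hat H^2\rangle&=O(t^2).
\end{aligned}
\end{equation*}
There are thus positive constants $M_\epsilon$ and $D_\epsilon$ such that every mean energy $0<M\le M_\epsilon$ is attained in one channel with
\begin{equation}
j_0N>(1-\epsilon)M,\qquad\langle\hat H^2\rangle\le D_\epsilon M .\label{near}
\end{equation}
This proves that \emph{the constants $1$ and $1/3$ in Eq.~(\ref{mean}) are optimal.}

The entropy term in Eq.~(\ref{mixed}) cannot be dropped. By cyclicity, a one-graviton vector of very low frequency can be approximated by $B\Omega$, with $B$ in the algebra of $(-\frac12,\frac12)$. Averaging $B$ over times $|\tau|<\frac12$ with a fixed smooth weight gives $A\in\mathcal A$ with $[\hat H,A]$ bounded and $\|\Pi_1A\Omega\|^2/\langle A\Omega,\hat HA\Omega\rangle$ as large as desired. The Kraus operators $tA$ and $(1-t^2A^\dagger A)^{1/2}$ turn the vacuum into a localized mixed state with $N\ge t^2\|\Pi_1A\Omega\|^2$ and $M=t^2\langle A\Omega,\hat HA\Omega\rangle+O(t^4)$. Its ratio $N/M$ can be made arbitrarily large. By Eq.~(\ref{mean}), such a state is not a mixture of pure localized states; the existence of states with this last property was shown in Ref.~\cite{RGS}.

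At null infinity all channels have the same weight, and the construction extends to any energy. Given $M>0$, place the state (\ref{near}) with energy $M/d$ in each of $d=\lceil M/M_\epsilon\rceil$ channels. The product is pure and localized, and its means and variances add. Restoring $R$,
\begin{equation}
N>(1-\epsilon)RM,\qquad\frac{\langle\hat H^2\rangle-M^2}{M^2}\le\frac{D_\epsilon}{RM}.\label{big}
\end{equation}
For large $RM$ these states have a sharply defined mass. They use a number of channels proportional to $RM$. By Eq.~(\ref{macroA}), a number of that order is necessary to exceed the classical ratio by any fixed factor.

Intermediate values occur as well. Let $0<N<M$, in units $R=1$, and choose $\epsilon$ with $N<(1-\epsilon)M$. Take the largest number $d$ of copies of $e^{itA}\Omega$ for which $dN(t)<N$. The missing graviton number lies in $(0,N(t)]$ and tends to zero with $t$. The missing energy is at least $M-N/(1-\epsilon)>0$. For small $t$, a localized coherent state in one more channel supplies both. Hence \emph{the mean graviton numbers of pure localized states of mean energy $M>0$ at null infinity fill exactly the interval}
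\begin{equation}
0<N<RM .\label{range}
\end{equation}

Suppose finally that a black hole forms in vacuum from a pure pulse of duration $T=2R$ and mean energy $M$. Its mass is $M$ minus the energy radiated away. Whatever the dynamics of the collapse, the incoming state obeys
\begin{equation}
N<\tfrac12MT ,\label{bh}
\end{equation}
together with the tail bound (\ref{tail}). If the pulse lasts no longer than the Schwarzschild diameter, $T\le4M$, then $N<2M^2$, which is $1/8\pi$ times the horizon area for mass $M$. The scaling of Ref.~\cite{DG} thus appears as an upper bound on the number of incoming gravitons. It is far from attained when $T\ll M$.

\section{Conclusion}

The graviton sum for the gravitational energy is truncated by localization, in a statistical sense. For a pure pulse of duration $T$ and mean energy $M$, the mean graviton number can take every positive value below $MT/2$ and no other. Its fluctuations are controlled by Eq.~(\ref{exp}), which is optimal for every $\theta$. Coherent states reach only about $MT/4$, and so does any pure state of large $MT$ with a fixed number of multipoles. For the linearized field in a ball, the largest value of $N/RM$ tends to $1/3$ at small $RM$ and to $1/\lambda_3$ at large $RM$. No discreteness of the mass follows, since the spectrum of $\hat H$ is continuous above the vacuum.

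The results at null infinity hold for fields of any strength, but they concern the incoming state in Ashtekar's Fock space. We have not shown that the nearly extremal states (\ref{big}), which involve very high multipoles, collapse. Finding the best constant in Eq.~(\ref{bh}) among the states that do form a black hole requires the quantum dynamics and remains open. We have also left open whether the coefficient $1/2\pi$ of the entropy in Eq.~(\ref{mixed}) is optimal.

\end{document}
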